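\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage{url}

\def\ep{\varepsilon}
\def\R{\mathbb R}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{assumption}[theo]{Assumption}
\numberwithin{equation}{section}

\title{A short proof of the logarithmic estimates on the threshold for propagation in reaction-diffusion equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Consider an ignition or bistable reaction-diffusion equation in $\R^N$ whose initial datum exceeds the critical level of the nonlinearity by $\ep$ on a ball and vanishes elsewhere. Alfaro, Ducrot and Faye proved that the radii separating extinction from propagation are of order $\ln\frac1\ep$, with explicit constants. We obtain their theorem, with the same hypotheses and constants, from one application of Duhamel's formula and one elementary subsolution. As a complement, we show that neither constant can be improved.
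\end{abstract}

\section{Introduction}\label{s:intro}

This note deals with the equation
\begin{equation}\label{eq}
u_t=\Delta u+f(u),\quad t>0,\; x\in\R^N,
\end{equation}
where $N\geq1$ and $f$ is of ignition or bistable type. A solution starting from a plateau above the critical level $\theta$ of $f$ dies out if the plateau is narrow, and invades the whole space if it is wide. This \emph{threshold phenomenon} goes back to Kanel' \cite{Kan-64}, Fife and McLeod \cite{Fif-Leo-77}, and Aronson and Weinberger \cite{Aro-Wei-78}. Under various further conditions the transition takes place at a single radius, see \cite{Zla-06}, \cite{Du-Mat-10}, \cite{Pol-11}, \cite{Mur-Zho-17}.

The size of the threshold, for a plateau only slightly higher than $\theta$, was estimated by Alfaro, Ducrot and Faye \cite{ADF}. Analogues were then obtained for nonlocal diffusion \cite{ADK} and for the fractional Laplacian \cite{Fay-Zha}, and the opposite regime of very high plateaus is studied in \cite{ADHR}. Our purpose is to give a much shorter proof of the main theorem of \cite{ADF}.

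\medskip

The hypotheses are the following.

\begin{assumption}[Ignition or bistable nonlinearity]\label{hyp}
The function $f$ is Lipschitz continuous on $\R$ and vanishes outside $(0,1)$. For some $\theta\in(0,1)$, it is positive on $(\theta,1)$, and it is either zero on $(0,\theta)$ (ignition case) or negative on $(0,\theta)$ (bistable case). It satisfies $\int_0^1f>0$. Finally, for some $r^\pm>0$ and $\delta^\pm\in(\theta,1)$,
\begin{itemize}
\item[(i)] $f(u)\leq r^+(u-\theta)$ whenever $\theta\leq u\leq\delta^+$;
\item[(ii)] $f(u)\geq r^-(u-\theta)$ whenever $u\leq\delta^-$.
\end{itemize}
\end{assumption}

These are the hypotheses of the 2019 preprint version of \cite{ADF}, and also those of the journal version as amended in \cite{ADF-err}. Throughout, $K$ is a Lipschitz constant of $f$, and $B_L$ is the open ball of radius $L$ centered at the origin. For $0<\ep<1-\theta$, let $u_L^\ep$ be the bounded solution of \eqref{eq} with initial datum
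\[
\phi_L^\ep=(\theta+\ep)\mathbf 1_{B_L}.
\]
It is radial in $x$, takes its values in $[0,1]$, and is classical for $t>0$. We set
\begin{align*}
L_\ep^{ext}&:=\sup\{L>0:\ u_L^\ep(t,\cdot)\to0\text{ uniformly as }t\to+\infty\},\\
L_\ep^{prop}&:=\inf\{L>0:\ u_L^\ep(t,\cdot)\to1\text{ locally uniformly as }t\to+\infty\}.
\end{align*}

Like \cite{ADF}, we use the following classical fact, see \cite{Aro-Wei-78} and \cite[Lemma 3.5 and addendum]{Pol-11}. It says nothing about the size of $R$, and we apply it only at a level $\alpha$ independent of $\ep$. It is usually stated for $C^1$ nonlinearities, so a proof under Assumption \ref{hyp} is given in the appendix.

\begin{prop}[Wide plateaus invade]\label{prop:classical}
Let Assumption \ref{hyp} hold. For each $\alpha\in(\theta,1)$ there is $R>0$ with the following property. If a classical solution $0\leq u\leq1$ of \eqref{eq} satisfies $u\geq\alpha$ on $B_R$ at some time, then $u(t,\cdot)\to1$ locally uniformly as $t\to+\infty$.
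\end{prop}

Here is the result to be proved.

\begin{theo}[Logarithmic size of the threshold, \cite{ADF}]\label{th:main}
Under Assumption \ref{hyp},
\[
\frac1{\sqrt{r^+}}\leq\liminf_{\ep\to0^+}\frac{L_\ep^{ext}}{\ln\frac1\ep}\leq\limsup_{\ep\to0^+}\frac{L_\ep^{prop}}{\ln\frac1\ep}\leq\frac2{\sqrt{r^-}}.
\]
\end{theo}

In \cite{ADF}, the lower bound comes from a piecewise linear model problem. A supersolution is sought as a solution of the heat equation multiplied by a function of time. This function solves a differential equation driven by the heat flow, and the resulting integral condition is analyzed by an integration by parts and a Laplace-type estimate. The upper bound combines a linear model problem, the asymptotics of Gaussian tails in $\R^N$, and an auxiliary nonlinearity with its own threshold.

We work on \eqref{eq} directly, and bound $u_L^\ep$ on each side by $\theta+\ep e^{rt}$ minus a single term.
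\begin{itemize}
\item For extinction, the reaction term is at most $r\ep e^{rt}$, which does not depend on $x$. By Duhamel's formula its contribution is then simply added to the heat flow, and no supersolution has to be designed.
\item For propagation, we compare inside $B_L$ only, and subtract $e^{2rt}$ times a function that grows like $e^{\sqrt r|x|}$. No heat kernel and no modification of $f$ are needed. The $2$ in this exponent is the $2$ of the theorem.
\end{itemize}
Two ideas are kept from \cite{ADF}: the a priori bound $u\leq\theta+\ep e^{rt}$, and the use of the equation linearized at $\theta$ until $\ep e^{rt}$ is of order one. The sufficient condition for extinction that results from \eqref{duhamel} has the same form as the one found by Alfaro, Ducrot and Kang \cite[Theorem 3.1]{ADK} for nonlocal diffusion. Forming a subsolution as a difference of exponentials is a familiar device in the Fisher--KPP theory.

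\medskip

Barriers of a similar kind identify the best constants. To our knowledge the following complement is new. It plays no role in the proof of Theorem \ref{th:main}.

\begin{theo}[Both constants are attained]\label{th:best}
Let Assumption \ref{hyp} hold, and let $\ep\to0^+$.
\begin{itemize}
\item[(a)] In the ignition case, if $f$ has a right derivative $r$ at $\theta$, then $L_\ep^{ext}\sim L_\ep^{prop}\sim\frac1{\sqrt r}\ln\frac1\ep$.
\item[(b)] In the bistable case, if $f$ has a derivative $r$ at $\theta$, then $L_\ep^{ext}\sim L_\ep^{prop}\sim\frac2{\sqrt r}\ln\frac1\ep$.
\end{itemize}
\end{theo}

For $f(u)=(u-\theta)(1-u)\mathbf 1_{(\theta,1)}(u)$, part (a) gives the constant $1/\sqrt{1-\theta}$, which was conjectured on numerical grounds in \cite[Section 5]{ADF}. For $f(u)=u(u-\theta)(1-u)\mathbf 1_{(0,1)}(u)$ with $\theta<\frac12$, part (b) gives $2/\sqrt{\theta(1-\theta)}$. The numerators between $1.53$ and $1.69$ measured in \cite{ADF} for $10^{-3}\leq\ep\leq10^{-1}$ are therefore not the limiting value.

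\medskip

Extinction is treated in Section \ref{s:ext} and propagation in Section \ref{s:prop}. Theorem \ref{th:main} is read off in Section \ref{s:main}, and Theorem \ref{th:best} is proved in Section \ref{s:best}.

\section{Extinction by Duhamel's formula}\label{s:ext}

Write $e^{t\Delta}$ for the heat semigroup. We first recall why
\begin{equation}\label{below}
u_L^\ep(T,\cdot)\leq\theta\ \text{ for some }T>0\quad\Longrightarrow\quad u_L^\ep(t,\cdot)\to0\ \text{ uniformly}.
\end{equation}
Before time $T$ we have $f(u_L^\ep)\leq Ku_L^\ep$. After time $T$ the solution stays below $\theta$, so that $f(u_L^\ep)\leq0$. Hence $u_L^\ep(t,\cdot)\leq e^{KT}e^{t\Delta}\phi_L^\ep\leq e^{KT}|B_L|(4\pi t)^{-N/2}$ for $t\geq T$.

\begin{prop}[Extinction]\label{prop:ext}
Let $0<\gamma<1$ and $L=\frac\gamma{\sqrt{r^+}}\ln\frac1\ep$. If $\ep$ is small enough, then $u_L^\ep(t,\cdot)\to0$ uniformly as $t\to+\infty$.
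\end{prop}

\begin{proof}
Write $u=u_L^\ep$ and $r=r^+$, and take $T=\frac L{2\sqrt r}$, so that
\[
rT=\frac{L^2}{4T}=\frac\gamma2\ln\frac1\ep.
\]
For small $\ep$ we have $\ep e^{rT}=\ep^{1-\gamma/2}\leq\delta^+-\theta$. By (i), $\theta+\ep e^{rt}$ is then a supersolution on $[0,T]$. Thus $u\leq\theta+\ep e^{rt}$ on this interval and, since $f\leq0$ below $\theta$,
\[
f(u(t,x))\leq r\ep e^{rt},\quad 0<t\leq T,\; x\in\R^N.
\]
Let $h:=e^{T\Delta}\mathbf 1_{\R^N\setminus B_L}$. Duhamel's formula gives
\begin{equation}\label{duhamel}
u(T,\cdot)\leq(\theta+\ep)(1-h)+\int_0^Tr\ep e^{rt}dt\leq\theta+\ep e^{rT}-\theta h.
\end{equation}
For every $x$, the complement of $B_L$ contains a half-space at distance $L$ from $x$, namely $\{y:(y-x)\cdot\omega\geq L\}$, where $x=|x|\omega$ and $|\omega|=1$. Therefore
\[
h(x)\geq\int_L^{+\infty}\frac{e^{-s^2/(4T)}}{\sqrt{4\pi T}}\,ds\geq\frac{e^{-(L+1)^2/(4T)}}{\sqrt{4\pi T}}=\ep^{\gamma/2+o(1)}.
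\]
So $u(T,\cdot)\leq\theta+\ep^{1-\gamma/2}-\theta\ep^{\gamma/2+o(1)}$. As $\gamma<1$, this is less than $\theta$ for small $\ep$, and \eqref{below} applies.
\end{proof}

\section{Propagation by an explicit subsolution}\label{s:prop}

We need the usual radial substitute for $\cosh$ in dimension $N$,
\[
\Phi(s):=\int_{\mathbb S^{N-1}}e^{s\omega_1}d\omega,\quad s\geq0,
\]
where $d\omega$ is the uniform probability measure on the sphere. For $\lambda>0$, the function $x\mapsto\Phi(\lambda|x|)$ is the average of the exponentials $e^{\lambda x\cdot\omega}$, so its Laplacian is $\lambda^2\Phi(\lambda|x|)$. Clearly $0<\Phi(s)\leq e^s$. Integrating only over the cap $\{\omega_1\geq\kappa\}$ gives $\Phi(s)\geq c_\kappa e^{\kappa s}$, with $c_\kappa>0$, for each $\kappa<1$. Hence
\begin{equation}\label{Phi}
\Phi(s)=e^{(1+o(1))s}\quad\text{as }s\to+\infty.
\end{equation}

\begin{prop}[Propagation]\label{prop:prop}
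Let $\gamma>2$ and $L=\frac\gamma{\sqrt{r^-}}\ln\frac1\ep$. If $\ep$ is small enough, then $u_L^\ep(t,\cdot)\to1$ locally uniformly as $t\to+\infty$.
\end{prop}

\begin{proof}
Write $r=r^-$ and $\eta=\delta^--\theta$. Let $R$ be given by Proposition \ref{prop:classical} for $\alpha=\theta+\eta/2$. Take $\ep<\eta$ so small that $L>R$, and define $T$ by $\ep e^{rT}=\eta$. On $[0,T]\times\overline{B_L}$, the function
\[
\underline u(t,x):=\theta+\ep e^{rt}-e^{2rt}\,\frac{\Phi(\sqrt r|x|)}{\Phi(\sqrt rL)}
\]
is at most $\delta^-$, so that by (ii)
\[
\underline u_t-\Delta\underline u=r(\underline u-\theta)\leq f(\underline u).
\]
It is at most $\theta+\ep$ at $t=0$, and at most $\delta^--1<0$ for $|x|=L$. The comparison principle in $B_L$ gives $u_L^\ep\geq\underline u$. By \eqref{Phi}, $\Phi(\sqrt rL)=\ep^{-\gamma+o(1)}$, and thus
\[
u_L^\ep(T,x)\geq\theta+\eta-\eta^2e^{\sqrt rR}\,\ep^{\gamma-2+o(1)},\quad x\in B_R.
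\]
As $\gamma>2$, this exceeds $\alpha$ for small $\ep$, and Proposition \ref{prop:classical} applies.
\end{proof}

\section{Quantitative estimates of the threshold radii}\label{s:main}

\begin{proof}[Proof of Theorem \ref{th:main}]
Since $u_L^\ep$ is nondecreasing in $L$, we have $L_\ep^{ext}\leq L_\ep^{prop}$. Divide by $\ln\frac1\ep$, use Propositions \ref{prop:ext} and \ref{prop:prop}, and let $\gamma\uparrow1$ in the first and $\gamma\downarrow2$ in the second.
\end{proof}

Conditions (i) and (ii) force $r^-\leq r^+$. So the two constants satisfy $0<1/\sqrt{r^+}<2/\sqrt{r^-}$, as is also asserted in \cite{ADF}.

\section{On the best constants}\label{s:best}

In both parts of Theorem \ref{th:best}, $r\geq r^->0$ by (ii). Theorem \ref{th:main} provides one of the two required inequalities, and one more barrier provides the other.

\begin{proof}[Proof of Theorem \ref{th:best}(a)]
Every $r^+>r$ is admissible in (i), so $\liminf L_\ep^{ext}/\ln\frac1\ep\geq1/\sqrt r$. For the upper bound, fix $0<\mu<a<r$ and $\gamma>1$. Choose $\eta\in(0,1-\theta)$ such that $f(u)\geq a(u-\theta)_+$ for all $u\leq\theta+\eta$. Let $R$ be given by Proposition \ref{prop:classical} for $\alpha=\theta+\eta/2$.

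Let $q=q(|x|)$ be the principal Dirichlet eigenfunction of $-\Delta$ in $B_\rho$, with $\max q=q(0)=1$. By scaling, we can fix $\rho>R$ so large that the eigenvalue is at most $a-\mu$ and $q\geq\frac12$ on $B_R$. Continue $q$ to $|x|>\rho$ as the radial solution of $\Delta q=\mu q$ with the same Cauchy data $q(\rho)=0$, $q'(\rho)<0$. The result is of class $C^2$.

The function $\Psi(s):=\Phi(\sqrt\mu s)$ solves the same radial equation, so $s^{N-1}(q'\Psi-q\Psi')$ is a negative constant on $[\rho,+\infty)$. Hence $q/\Psi$ is decreasing there. It follows that $q<0$ on $(\rho,+\infty)$, and that $q\leq-c\Psi$ on $[\rho+1,+\infty)$ for some $c>0$. In particular, $q\leq1$ and $\mu q-\Delta q\leq aq_+$ in all of $\R^N$.

Take $L=\frac\gamma{\sqrt\mu}\ln\frac1\ep$, and define $T$ by $\ep e^{\mu T}=\eta$. For $0\leq t\leq T$, the function $\underline u:=\theta+\ep e^{\mu t}q(|x|)$ satisfies
\[
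\underline u_t-\Delta\underline u\leq a(\underline u-\theta)_+\leq f(\underline u).
\]
It is at most $\theta+\ep$ at $t=0$. For small $\ep$ it is negative on $|x|=L$, because $\ep q(L)\leq-c\,\ep^{1-\gamma+o(1)}$ by \eqref{Phi}. Comparison in $B_L$ gives $u_L^\ep(T,\cdot)\geq\theta+\eta/2$ on $B_R$, whence propagation. Thus $\limsup L_\ep^{prop}/\ln\frac1\ep\leq\gamma/\sqrt\mu$, and we let $\gamma\downarrow1$ and $\mu\uparrow r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:best}(b)]
By (ii), $f(u)-r^-(u-\theta)$ has a local minimum at $\theta$. So $r^-=r$, and $\limsup L_\ep^{prop}/\ln\frac1\ep\leq2/\sqrt r$. For the lower bound, fix $0<a<r<b$ and $0<c<2\sqrt a$. Choose $\eta\in(0,\theta)$ such that
\[
f(\theta+z)\leq\max(az,bz)\quad\text{for }|z|\leq\eta.
\]

We let the state $0$ invade the state $\theta$ at speed $c$, using an oscillating profile as in the spreading arguments of \cite{Aro-Wei-78}. The function $e^{cs/2}\sin\big(s\sqrt{a-c^2/4}\big)$ solves $p''-cp'+ap=0$. Let $m$ be its first positive critical point. On $[0,m]$, let $p$ be the multiple of this function for which $p(m)=\eta$. Extend $p$ by $0$ on the left and by $\eta$ on the right. Then $0\leq p\leq\eta$, and $cp'-p''\leq ap$ on $\R$ in the sense of distributions.

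For small $\ep$, define $T$ by $\ep e^{bT}=\eta$, and set $L=cT-m$ and
\[
\overline u:=\theta+P-Q,\qquad P:=\ep e^{bt},\qquad Q:=p(x_1-L+ct).
\]
For $0\leq t\leq T$, both $P$ and $Q$ lie in $[0,\eta]$, and so
\[
\overline u_t-\Delta\overline u\geq bP-aQ\geq\max\big(a(P-Q),b(P-Q)\big)\geq f(\overline u).
\]
At $t=0$, $\overline u$ is positive and equals $\theta+\ep$ on $B_L$. Hence $u_L^\ep\leq\overline u$ up to time $T$. Now $\overline u(T,x)=\theta$ whenever $x_1\geq0$. By radial symmetry $u_L^\ep(T,\cdot)\leq\theta$ everywhere, and \eqref{below} gives extinction. Thus $\liminf L_\ep^{ext}/\ln\frac1\ep\geq c/b$, and this ratio can be made arbitrarily close to $2/\sqrt r$.
\end{proof}

\appendix

\section{Proof of the classical invasion result}

\begin{proof}[Proof of Proposition \ref{prop:classical}]
The expanding subsolution of Step 2 is a variant of the one of Aronson and Weinberger \cite{Aro-Wei-78}.

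\smallskip

\emph{Step 1: raising the level.} We claim that, given $\beta<1$ and $\rho>0$, there are $\tau,R>0$ such that $u(s,\cdot)\geq\alpha$ on $B_R$ implies $u(s+\tau,\cdot)\geq\beta$ on $B_\rho$. The solution of $Y'=f(Y)$, $Y(0)=\alpha$ increases to $1$, so we can fix $\tau>0$ with $Y(\tau)>\beta$. The function
\[
\underline u(t,x):=Y(t)-e^{(K+1)t}\,\frac{\Phi(|x|)}{\Phi(R)}
\]
satisfies $\underline u_t-\Delta\underline u=f(Y)-K(Y-\underline u)\leq f(\underline u)$. It is at most $\alpha$ at $t=0$, and it is negative for $|x|=R$. So $u(s+\tau,\cdot)\geq\underline u(\tau,\cdot)$ on $B_R$, and the claim holds for $R$ large.

\smallskip

\emph{Step 2: spreading.} Let $F(z)=\int_0^zf$, and fix $\beta\in(\alpha,1)$ with $F(\beta)>0$. The function $F$ is nonpositive on $[0,\theta]$ and increasing on $[\theta,1]$, and $F'(\beta)>0$. So there is $\sigma>0$ such that $F(\beta)-F(z)\geq2\sigma(\beta-z)$ for $0\leq z\leq\beta$. In particular $f(\beta)\geq2\sigma$. Solve
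\[
q''+f(q)=\sigma,\quad q(0)=\beta,\quad q'(0)=0.
\]
Then $q''(0)<0$ and, as long as $0\leq q\leq\beta$,
\[
\tfrac12(q')^2=F(\beta)-F(q)-\sigma(\beta-q)\geq\sigma(\beta-q).
\]
Hence $q$ decreases and reaches $0$ at some finite $b>0$. Set $q=\beta$ on $(-\infty,0]$, and choose $c,\rho>0$ with $\big(c+\frac{N-1}\rho\big)\max_{[0,b]}|q'|\leq\sigma$.

In the region $|x|\leq\rho+b+ct$, $t\geq0$, the function $\psi(t,x):=q(|x|-\rho-ct)$ is $C^1$ and piecewise $C^2$, and it vanishes on the lateral boundary. The quantity $\psi_t-\Delta\psi-f(\psi)$ equals $-f(\beta)<0$ where $|x|<\rho+ct$, and equals $\big(c+\frac{N-1}{|x|}\big)|q'|-\sigma\leq0$ where $|x|>\rho+ct$. By comparison, $u(s,\cdot)\geq\beta$ on $B_{\rho+b}$ implies $u(s+t,\cdot)\geq\beta$ on $B_{\rho+ct}$ for all $t\geq0$.

\smallskip

\emph{Step 3: conclusion.} Let $R$ be given by Step 1 for this level $\beta$ and the radius $\rho+b$. If $u\geq\alpha$ on $B_R$ at some time, then Steps 1 and 2 show that, on any fixed ball, $u\geq\beta>\alpha$ at all large times. Step 1 can therefore be applied from every large time $s$, with any level less than $1$ and any radius. This gives $u(t,\cdot)\to1$ locally uniformly.
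\end{proof}

\end{document}
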